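\documentclass[reqno]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\MLR}{\mathsf{MLR}^{\nu}}
\newcommand{\SR}{\mathsf{SR}^{\nu}}
\newcommand{\MR}{\mathsf{MR}^{\nu}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathbb{E}_{\nu}}
\newcommand{\uh}{\upharpoonright}

\begin{document}

\title[Algorithmic randomness and weak merging: a short proof]
{A short proof of the weak merging characterization of Martin-L\"of and Schnorr randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huttegger, Walsh and Zaffora Blando characterized Martin-L\"of randomness and Schnorr randomness by the summability of the Kullback-Leibler divergences between one-step forecasts. We give a short proof of their theorem directly from the definitions. The main idea is that replacing a conditional probability $p$ by $pe^{-a/p}$ produces a divergence between $a-1$ and $a$. This formula turns a sequential test into a computable measure whose divergences are unbounded along every sequence failing the test. No Doob decomposition, approximation of lower semi-computable functions, or effective Intermediate Value Theorem is needed. The argument also extends to every merging exponent and every fixed finite horizon, which answers a question of the same authors about Schnorr randomness.
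\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Two forecasters who start from compatible priors and observe the same data will, almost surely, come to make nearly the same predictions. Blackwell and Dubins \cite{BD} proved this for predictions about the entire future, and Kalai and Lehrer \cite{KL} studied the version for the next observation, known as \emph{weak merging}. When the priors are computable, one can ask along which individual data sequences merging takes place. Huttegger, Walsh and Zaffora Blando \cite{HWZ} showed that, for two natural notions of compatibility, the answers are the Martin-L\"of random sequences and the Schnorr random sequences. The purpose of this article is to give a simpler proof of their result, Theorem~\ref{thm:main} below.

We start by fixing notation, following \cite{HWZ}. Throughout, $\nu$ and $\mu$ are computable probability measures on Cantor space $2^{\mathbb{N}}$ with full support. Thus the measure $\nu(\sigma)$ of the set $[\sigma]$ of sequences extending a binary string $\sigma$ is a positive real, computable uniformly in $\sigma$, and likewise for $\mu$. We write $|\sigma|$ for the length of $\sigma$, and $\omega\uh n$ for the first $n$ bits of $\omega$. The probability that $\sigma$ is followed by $\tau$ is $\nu(\tau\mid\sigma)=\nu(\sigma\tau)/\nu(\sigma)$. The $\sigma$-algebra generated by the first $n$ bits is $\F_n$.

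\begin{defn}\label{defn:divergence}
For $\ell\geq 1$, the \emph{Kullback-Leibler divergence} between the forecasts that $\nu$ and $\mu$ make for the $\ell$ bits following $\sigma=\omega\uh n$ is
\[
D_{\F_{n+\ell}}(\nu\mid\mu)(\omega)=\sum_{|\tau|=\ell}\nu(\tau\mid\sigma)\ln\frac{\nu(\tau\mid\sigma)}{\mu(\tau\mid\sigma)}.
\]
\end{defn}

\noindent This is the divergence between the conditional measures given $[\sigma]$, restricted to $\F_{n+\ell}$, written out over the atoms $[\sigma\tau]$ that carry them. The two notions of compatibility are as follows.

\begin{defn}\label{defn:relations}
Let $K_n=\E\ln\frac{\nu(\cdot\uh n)}{\mu(\cdot\uh n)}$. Then $\nu\ll_{kl}\mu$ means that $\sup_n K_n$ is finite, and $\nu\ll_{klc}\mu$ means that $\sup_n K_n$ is finite and computable.
\end{defn}

\begin{defn}\label{defn:mr}
Let $\preceq$ be one of these two relations. For a \emph{merging exponent} $r\geq 1$, the class $\MR_r(\preceq,\F_{n+\ell},D)$ consists of those $\omega$ such that
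\[
\sum_n \big(D_{\F_{n+\ell}}(\nu\mid\mu)(\omega)\big)^r<\infty
\]
for every computable full-support $\mu$ with $\nu\preceq\mu$. For $r=0$, one requires instead that $\lim_n D_{\F_{n+\ell}}(\nu\mid\mu)(\omega)=0$ for every such $\mu$.
\end{defn}

A \emph{sequential Martin-L\"of $\nu$-test} \cite{ML} is a sequence of open sets $U_k=\bigcup_{\sigma\in W_k}[\sigma]$, with the sets of strings $W_k$ uniformly c.e., such that $\nu(U_k)\leq 2^{-k}$. It is a \emph{sequential Schnorr $\nu$-test} \cite{Schnorr} if moreover $\nu(U_k)$ is computable uniformly in $k$. The points of $\bigcap_k U_k$ \emph{fail} the test. The class $\MLR$ consists of the points that fail no test of the first kind, and $\SR$ of those that fail no test of the second kind.

Here is the main theorem of \cite{HWZ}. We prove it in \S\ref{sec:main}.

\begin{thm}[\cite{HWZ}]\label{thm:main}
For every computable probability measure $\nu$ on Cantor space with full support,
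\[
\MLR=\MR_1(\ll_{kl},\F_{n+1},D)\quad\text{and}\quad \SR=\MR_1(\ll_{klc},\F_{n+1},D).
\]
\end{thm}

The difficulty lies in the backward inclusions, where a measure $\mu$ has to be built from a test. The only earlier proof we know is that of \cite{HWZ}, which aims at an exact match. It passes to an integral test, represents that test as the supremum of a rational-valued predictable process, and realizes this process as the increasing part of the Doob decomposition of $\ln(\nu/\mu)$. The last step requires solving two simultaneous nonlinear equations at every string, by means of a uniform effective Intermediate Value Theorem.

Our observation is that an exact match is unnecessary. A sequential test assigns natural-number weights to strings, and these are unbounded along every point that fails the test. So it is enough to match each weight from below with an error of at most $1$, and an explicit formula does this (Proposition~\ref{prop:measure}). This one estimate replaces all of the steps just listed. For the forward inclusions we keep the idea of \cite{HWZ} that the sum of the divergences is an integral test, but we compute its expectation by the chain rule instead of the Doob decomposition.

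Since the divergences we construct are unbounded, and not merely non-summable, the proof gives more. The following is derived in \S\ref{sec:medium}.

\begin{thm}\label{thm:medium}
Let $\nu$ be as in Theorem~\ref{thm:main}, let $\ell\geq 1$, and let $r=0$ or $r\geq 1$. Then
\[
\MLR=\MR_r(\ll_{kl},\F_{n+\ell},D)\quad\text{and}\quad \SR=\MR_r(\ll_{klc},\F_{n+\ell},D).
\]
\end{thm}

\noindent For $r=1$ and $\ell>1$, the first identity and the inclusion $\supseteq$ in the second are proved in \cite{HWZ}, where it is asked whether that inclusion is an identity.

The pointwise study of merging has an important precedent in Vovk's theorem \cite{Vovk}: a point of $\MLR$ is Martin-L\"of $\mu$-random exactly when the squared Hellinger distances between the one-step forecasts are summable along it. Fujiwara \cite{Fujiwara} extended this to a family of $\alpha$-divergences, and Hutter and Muchnik \cite{HM} turned bounds on expected Hellinger sums into bounds along individual random sequences. We do not use these results. Apart from Proposition~\ref{prop:measure} and the way it is applied, our ingredients are standard. The chain rule is the computation behind Solomonoff's bound on prediction errors \cite{Solomonoff}. Integral tests are due to Levin \cite{Levin} and, for Schnorr randomness, to Miyabe \cite{Miyabe}. Our weights on strings are a variant of Solovay tests (see \cite{DH}) and of the total Solovay tests of Downey and Griffiths \cite{DG}.

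The article has three further sections. In \S\ref{sec:dyadic} we recall the easy half of the Levin and Miyabe characterizations, and include a proof so that nothing is taken on citation. The whole proof of Theorem~\ref{thm:main} from that standard fact is in \S\ref{sec:main}. Longer horizons and other exponents are treated in \S\ref{sec:medium}.

\section{Dyadic functions and tests}\label{sec:dyadic}

A \emph{dyadic function} is a real-valued function on binary strings. It is \emph{computable} if its values are uniformly computable reals.

\begin{defn}
The \emph{mass} of a non-negative dyadic function $F$ is
\[
\|F\|=\sum_{\sigma}F(\sigma)\nu(\sigma)=\int\sum_n F(\omega\uh n)\;d\nu(\omega).
\]
\end{defn}

\noindent If $F$ is computable and $\|F\|$ is finite, then $\|F\|$ is a \emph{left-c.e.}\ real: the partial sums approximate it computably from below.

\begin{prop}[\cite{Levin,Miyabe}]\label{prop:integral}
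Let $F$ be a non-negative computable dyadic function of finite mass. Then $f(\omega)=\sum_n F(\omega\uh n)$ is finite on $\MLR$. If $\|F\|$ is computable, then $f$ is finite on $\SR$.
\end{prop}

\begin{proof}
Fix an integer $c>\|F\|$. By Markov's inequality, the uniformly c.e.\ open sets $\{f>c2^k\}$ form a sequential Martin-L\"of $\nu$-test. Every point at which $f$ is infinite fails it.

If $\|F\|$ is computable, compute $n_0<n_1<\cdots$ such that the strings of length at least $n_k$ contribute less than $4^{-k}$ to $\|F\|$. Put $g_k(\omega)=\sum_{n_k\leq n<n_{k+1}}F(\omega\uh n)$, so that $\E g_k<4^{-k}$. The function $g_k$ depends only on the first $n_{k+1}$ bits. By approximating its finitely many values to within $2^{-k-1}$, we can compute a clopen $V_k$ with
\[
\{g_k\geq 2^{1-k}\}\subseteq V_k\subseteq\{g_k\geq 2^{-k}\}.
\]
Markov's inequality gives $\nu(V_k)\leq 2^{-k}$. So $U_m=\bigcup_{k>m}V_k$ has measure at most $2^{-m}$, and for $j>m$ this measure is within $2^{-j}$ of that of the clopen $\bigcup_{m<k\leq j}V_k$. Hence the $U_m$ form a sequential Schnorr $\nu$-test. If $\omega\notin U_m$, then $g_k(\omega)<2^{1-k}$ for all $k>m$, and so $f(\omega)<\infty$.
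\end{proof}

\section{Kullback-Leibler divergence and proof of Theorem~\ref{thm:main}}\label{sec:main}

Given $\mu$, define the computable dyadic function
\[
d_\mu(\sigma)=\sum_{\iota\in\{0,1\}}\nu(\iota\mid\sigma)\ln\frac{\nu(\iota\mid\sigma)}{\mu(\iota\mid\sigma)},
\]
so that $D_{\F_{n+1}}(\nu\mid\mu)(\omega)=d_\mu(\omega\uh n)$. We use the inequality
\begin{equation}\label{eqn:log}
x\ln\frac{x}{y}\geq x-y\qquad(x,y>0),
\end{equation}
which restates $\ln t\leq t-1$. Applying it to both terms of $d_\mu$ shows that $d_\mu\geq 0$.

The first proposition is the chain rule.

\begin{prop}\label{prop:chain}
One has $K_n=\sum_{|\sigma|<n}d_\mu(\sigma)\nu(\sigma)$, and hence $\sup_n K_n=\|d_\mu\|$.
\end{prop}

\begin{proof}
We have $K_0=0$, and
\[
K_{n+1}=\sum_{|\sigma|=n}\,\sum_{\iota}\nu(\sigma)\nu(\iota\mid\sigma)\Big(\ln\frac{\nu(\sigma)}{\mu(\sigma)}+\ln\frac{\nu(\iota\mid\sigma)}{\mu(\iota\mid\sigma)}\Big)
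=K_n+\sum_{|\sigma|=n}d_\mu(\sigma)\nu(\sigma).\qedhere
\]
\end{proof}

The second says that $d_\mu$ can be prescribed up to an additive constant.

\begin{prop}\label{prop:measure}
For every non-negative computable dyadic function $A$, there is a computable probability measure $\mu$ with full support such that $A-1\leq d_\mu\leq A$.
\end{prop}

\begin{proof}
At each string $\sigma$, put $p=\nu(0\mid\sigma)$ and
\[
q=p\,e^{-A(\sigma)/p},
\]
so that $0<q\leq p<1$. The conditional probabilities $\mu(0\mid\sigma)=q$ and $\mu(1\mid\sigma)=1-q$ define a computable probability measure with full support. Since $p\ln(p/q)=A(\sigma)$,
\[
d_\mu(\sigma)=A(\sigma)+(1-p)\ln\frac{1-p}{1-q}.
\]
The last term is at most $0$ because $q\leq p$, and it is at least $q-p>-1$ by \eqref{eqn:log}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:chain}, $\nu\ll_{kl}\mu$ says that $\|d_\mu\|$ is finite, and $\nu\ll_{klc}\mu$ says that it is finite and computable. Both forward inclusions are therefore Proposition~\ref{prop:integral} with $F=d_\mu$.

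Conversely, suppose that $\omega$ fails a sequential Martin-L\"of $\nu$-test $U_k=\bigcup_{\sigma\in W_k}[\sigma]$. Consider the strings $\sigma$ of length at least $k$ that have an initial segment (possibly $\sigma$ itself) enumerated into $W_k$ within $|\sigma|$ steps. Let $S_k$ be the set of minimal such strings. Then $S_k$ is decidable uniformly in $k$, and $U_k$ is the disjoint union of the $[\sigma]$ with $\sigma\in S_k$. Define
\[
A(\sigma)=\sum_{k\,:\,\sigma\in S_k}k.
\]
Only $k\leq|\sigma|$ can contribute, so $A$ is computable. Its mass is
\begin{equation}\label{eqn:mass}
\|A\|=\sum_k k\,\nu(U_k)\leq\sum_k k\,2^{-k}=2.
\end{equation}
Take $\mu$ from Proposition~\ref{prop:measure}. Since $d_\mu\leq A$, we have $\|d_\mu\|\leq 2$, and so $\nu\ll_{kl}\mu$. For every $k$, some initial segment $\sigma$ of $\omega$ lies in $S_k$, and there $d_\mu(\sigma)\geq A(\sigma)-1\geq k-1$. Thus
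\begin{equation}\label{eqn:unbounded}
\sup_n d_\mu(\omega\uh n)=\infty,
\end{equation}
and $\omega$ is not in $\MR_1(\ll_{kl},\F_{n+1},D)$.

If the test is a Schnorr test, then $\|A\|$ is computable, because the terms $k\,\nu(U_k)$ in \eqref{eqn:mass} are uniformly computable and bounded by $k\,2^{-k}$. Now $\|d_\mu\|$ and $\|A-d_\mu\|$ are both left-c.e., and their sum is $\|A\|$. Hence $\|d_\mu\|$ can be approximated from above as well as from below, and is computable. So $\nu\ll_{klc}\mu$, and by \eqref{eqn:unbounded}, $\omega$ is not in $\MR_1(\ll_{klc},\F_{n+1},D)$.
\end{proof}

\section{Medium horizon and proof of Theorem~\ref{thm:medium}}\label{sec:medium}

Fix $\ell\geq 1$, and let $d_{\mu,\ell}(\sigma)$ be the sum in Definition~\ref{defn:divergence}. This is a computable dyadic function, and $D_{\F_{n+\ell}}(\nu\mid\mu)(\omega)=d_{\mu,\ell}(\omega\uh n)$.

\begin{prop}\label{prop:medium}
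One has $d_{\mu,\ell}\geq d_\mu$. If $\|d_\mu\|$ is finite, then so is $\|d_{\mu,\ell}\|$, and if $\|d_\mu\|$ is also computable, then so is $\|d_{\mu,\ell}\|$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:chain}, applied with $n=\ell$ to the measures $\nu(\cdot\mid\sigma)$ and $\mu(\cdot\mid\sigma)$, gives
\[
d_{\mu,\ell}(\sigma)=\sum_{|\tau|<\ell}d_\mu(\sigma\tau)\,\nu(\tau\mid\sigma).
\]
All terms are non-negative, and the term for the empty $\tau$ is $d_\mu(\sigma)$. This proves the first claim. Next, multiply by $\nu(\sigma)$ and sum over $\sigma$. A string $\rho$ can be written as $\sigma\tau$ with $|\tau|<\ell$ in exactly $\min(\ell,|\rho|+1)$ ways, so
\[
\|d_{\mu,\ell}\|=\sum_\rho\min(\ell,|\rho|+1)\,d_\mu(\rho)\nu(\rho).
\]
When $\|d_\mu\|$ is finite, this differs from $\ell\,\|d_\mu\|$ by a finite sum of computable reals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:medium}]
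Suppose that $\omega\in\MLR$ and $\nu\ll_{kl}\mu$, or that $\omega\in\SR$ and $\nu\ll_{klc}\mu$. By Propositions~\ref{prop:chain}, \ref{prop:medium} and~\ref{prop:integral}, the sequence $d_{\mu,\ell}(\omega\uh n)$ is summable. It therefore tends to zero, and its $r$-th powers are summable for every $r\geq 1$.

Conversely, if $\omega\notin\MLR$ (respectively, $\omega\notin\SR$), then the proof of Theorem~\ref{thm:main} provides $\mu$ satisfying \eqref{eqn:unbounded} and $\nu\ll_{kl}\mu$ (respectively, $\nu\ll_{klc}\mu$). Since $d_{\mu,\ell}\geq d_\mu$, the sequence $d_{\mu,\ell}(\omega\uh n)$ is unbounded. So the condition in Definition~\ref{defn:mr} fails for every exponent.
\end{proof}

\end{document}
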